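\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\Mor}{{\rm Mor}}
\newcommand{\Obj}{{\rm Obj}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\id}{{\rm id}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\p}{{\partial}}
\newcommand{\al}{{\alpha}}
\newcommand{\de}{{\delta}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\io}{{\iota}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\si}{{\sigma}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bV}{{\bf V}}
\newcommand{\TC}{{\widetilde C}}
\newcommand{\NI}{{\noindent}}
\newcommand{\MS}{{\medskip}}

\newtheorem{theorem}{Theorem}[section]
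\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strict orbifold atlases without triple overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff showed that every paracompact orbifold has a strict atlas. We prove that this atlas can always be chosen so that no three basic charts overlap, and that two basic charts suffice if the stabilizers have bounded order. In particular, every compact orbifold, of any dimension and effective or not, is the union of two quotients of manifolds by finite groups. Both bounds are sharp. We also show that any two strict atlases of an orbifold are contained in a third, and that every compact oriented orbifold has a nonsingular resolution that branches only along a smooth hypersurface.
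\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A strict orbifold atlas presents an orbifold $Y$ by a family of finite group quotients $W_i/\Ga_i$, the basic charts, together with one transition chart for each set of basic charts that overlap. McDuff~\cite{M} extracted this notion from the Kuranishi atlases of McDuff--Wehrheim~\cite{MW} in order to describe an orbifold with as little data as possible. Her main theorem \cite[Proposition~3.3]{M} says that every paracompact orbifold has a strict atlas, and that this atlas is unique up to commensurability. The basic charts in the proof are small neighbourhoods of points. Thus there is no control on their number, and in dimension $d$ one must expect $(d+1)$-fold overlaps.

In this note we find how many charts and overlaps are really needed. The answer does not depend on the dimension. After recalling the definitions in \S\ref{ss:def} and studying finite covering spaces of orbifolds in \S\ref{s:cov}, we prove the following.
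\begin{itemize}
\item Theorem~\ref{thm:main}~(i): Every paracompact orbifold has a strict atlas in which no three basic charts overlap.
\item Theorem~\ref{thm:main}~(ii): If the stabilizers have bounded order, for instance if $Y$ is compact, then two basic charts suffice. Their groups can be chosen to depend only on the dimension and the bound. Hence the least number of basic charts of an orbifold is always $1$, $2$ or $\infty$.
\item Theorem~\ref{thm:main}~(iii): Under the same hypothesis, one can shrink the basic charts of any given atlas until they are pairwise disjoint, in such a way that a single new chart completes them to an atlas.
\item Proposition~\ref{prop:comm}: Any two strict atlases of the same orbifold are subatlases of a third. So commensurate atlases are directly commensurate, as was expected in \cite[Remark~3.2~(ii)]{M}.
\end{itemize}
In \S\ref{s:app} we deduce that the resolution of a compact oriented orbifold, and the cycle representing the Euler class of an orbibundle over it, can each be assembled from three manifolds with boundary.

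One chart is usually not enough. Thurston's bad orbifolds are not covered by manifolds at all, and Lange~\cite{La} has found closed orbifolds that are covered by manifolds but not finitely so. For bounded stabilizers, the standard refinement of a cover into $d+1$ families of disjoint sets gives an atlas with $d+1$ basic charts; we know of no earlier bound that is independent of $d$. The closest previous results allow compact Lie groups in place of finite ones. Pardon~\cite{P} proved that an orbifold with bounded stabilizers carries a vector bundle whose fibers are multiples of the regular representation, and so is the quotient of a manifold by a unitary group. Becerra--Lupercio~\cite{BL1,BL2} have since given explicit bounds for the rank. As in the earlier work of L\"uck--Oliver~\cite{LO}, the bundle is built one skeleton at a time, and its rank is multiplied at each stage to remove the obstructions.

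We borrow this scheme, but replace regular representations by free finite $\Ga$-sets, as in the classical proof that the fundamental group of a finite graph of finite groups is virtually free \cite[II.2.6]{Se2}. The obstructions are now nonabelian, and in general no multiple removes them. However, taking multiples does kill the \emph{homology} of the relevant classifying spaces. By an idea of Schwarz~\cite{Sc}, the problem of finding sections over two open sets is governed by the join of two such spaces. This join is simply connected, so that control of its homology is all that we need.

\subsection{Definitions and examples}\label{ss:def}

We use the language of \cite{M}. An {\bf ep groupoid} $\bG$ of dimension $d$ is a groupoid whose spaces $\Obj_\bG$ and $\Mor_\bG$ are smooth paracompact Hausdorff $d$-manifolds, whose structure maps are local diffeomorphisms, and for which the source and target map $s\times t$ is proper. An {\bf orbifold structure} $(\bG,f)$ on a paracompact Hausdorff space $Y$ is such a groupoid together with a map $f:\Obj_\bG\to Y$ that identifies $Y$ with its orbit space. A {\bf refinement} is an \'etale, full and faithful functor between orbifold structures that commutes with the maps to $Y$. Structures with a common refinement are {\bf Morita equivalent}, and an {\bf orbifold} is a space $Y$ with an equivalence class of structures. We write $\Ga^y$ for the stabilizer of any object over $y\in Y$. Orbifolds are not assumed to be effective, orientable or compact.

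A {\bf chart} $(W,\Ga,\psi)$ consists of a $d$-manifold $W$, a finite group $\Ga$ acting smoothly on $W$, and a map $\psi:W\to Y$ that induces a homeomorphism from $W/\Ga$ onto an open set, its {\bf footprint}.\footnote{In \cite[Definition~1.2]{M} the domain $W$ is said to be a connected open subset of $\R^d$. However, the transition charts constructed in that paper, and the basic charts of \cite[Examples~1.6 and~3.6]{M}, have general manifolds as domains, as do the charts in \cite{MW}. We follow this usage, and our results depend on it.}
It is {\bf embedded} in $(\bG,f)$ if $W$ is open in $\Obj_\bG$, $\psi=f|_W$, and the full subgroupoid with objects $W$ is identified with the action groupoid $W\times\Ga$. A {\bf ball neighbourhood} of $y$ is the footprint of an embedded chart $(B,\Ga,\psi)$, where $B$ is an open ball on which $\Ga$ acts linearly and $\psi(0)=y$. In this case $\Ga\cong\Ga^y$.

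We need two standard facts. Every point has arbitrarily small ball neighbourhoods \cite{Mo}. Further, $Y$ is homeomorphic to a locally finite simplicial complex of dimension $d$; this is \cite[\S1.2]{MP}, applied to the effective quotient of $\bG$.

\begin{defn}[{\cite[Definition~1.3]{M}}]
A {\bf strict atlas} $\Kk$ on $Y$ consists of
\begin{itemize}
\item a locally finite open cover $(F_i)_{i\in A}$ of $Y$ and finite groups $(\Ga_i)_{i\in A}$;
\item for each nonempty $I\subset A$ with $F_I:=\bigcap_{i\in I}F_i\neq\emptyset$, a chart $\bK_I=(W_I,\Ga_I,\psi_I)$ with footprint $F_I$ and group $\Ga_I=\prod_{i\in I}\Ga_i$;
\item for each pair $I\subset J$ of such sets, a smooth principal $\Ga_{J\less I}$-bundle $\rho_{IJ}:W_J\to\psi_I^{-1}(F_J)$ that is equivariant for the projection $\Ga_J\to\Ga_I$.
\end{itemize}
These are required to satisfy $\rho_{II}=\id$, $\psi_I\circ\rho_{IJ}=\psi_J$ and $\rho_{IJ}\circ\rho_{JK}=\rho_{IK}$. The charts $\bK_i:=\bK_{\{i\}}$ are called {\bf basic}.
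\end{defn}

When $J$ is understood we abbreviate $\rho_{IJ}$ to $\rho_I$. The next proposition records what we use from \cite[Proposition~2.3]{M} and from the proof of \cite[Proposition~3.3]{M}.

\begin{prop}[McDuff]\label{prop:McD}
{\rm (i)} A strict atlas $\Kk$ determines an orbifold structure $\bG_\Kk$ on $Y$, with objects $\bigsqcup_IW_I$ and morphisms $\Mor(W_I,W_J)=W_{I\cup J}\times\Ga_{I\cap J}$, in which all the charts $\bK_I$ are embedded. For distinct $i,j,k\in A$, a point $z\in W_{ij}$ is a morphism from $\rho_i(z)$ to $\rho_j(z)$; the action of $\Ga_i\times\Ga_j$ on $W_{ij}$ is given by composition with the morphisms of $\bK_i$ and $\bK_j$; and for $v\in W_{ijk}$ the composite of $\rho_{ij}(v)$ and $\rho_{jk}(v)$ is $\rho_{ik}(v)$.

{\rm (ii)} Let $(W_i,\Ga_i,\psi_i)_{i\in A}$ be charts that are disjointly embedded in $\bG$ and whose footprints form a locally finite cover of $Y$. Order $A$, and for $I=\{i_0<\dots<i_k\}$ let $W_I$ be the space of strings of morphisms $x_0\to\dots\to x_k$ in $\bG$ with $x_\ell\in W_{i_\ell}$. Let $\Ga_I$ act by composition, and define $\rho_{IJ}$ by composing and forgetting morphisms. The result is a strict atlas $\Kk$, and $\bG_\Kk$ is Morita equivalent to $\bG$.
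\end{prop}

By a strict atlas {\bf of the orbifold} $Y$ we mean one for which $\bG_\Kk$ lies in the given Morita equivalence class.

\begin{example}\label{ex:two}\rm
(i) An atlas with one basic chart is a presentation of $Y$ as a global quotient $W/\Ga$. An atlas with two basic charts is a diagram
$$
W_1\longleftarrow W_{12}\longrightarrow W_2,
$$
in which $\Ga_1$ and $\Ga_2$ have commuting free actions on $W_{12}$, and the arrows identify $W_{12}/\Ga_2$ and $W_{12}/\Ga_1$ with invariant open subsets of $W_1$ and $W_2$. An atlas without triple overlaps is a collection of such diagrams, one for each edge of a graph. In this case the cocycle condition on the $\rho_{IJ}$ is vacuous.
\MS

\NI (ii) The sphere with two cone points of orders $2$ and $3$ has an atlas with two basic charts \cite[Example~1.7]{M}. It is not covered by a manifold, and so has no atlas with one basic chart. Since it is connected, it also has no atlas without double overlaps.
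\MS

\NI (iii) Each stabilizer $\Ga^y$ is a subgroup of some $\Ga_i$. Therefore an orbifold whose stabilizers have unbounded order, such as a plane with cone points of orders $2,3,4,\dots$, has no finite atlas.
\er
\end{example}

\section{Free covers}\label{s:cov}

Throughout this section $(\bG,f)$ is a $d$-dimensional orbifold structure on $Y$. We will obtain large charts from covering spaces, which are easier to glue than charts.

\begin{defn}
A {\bf free cover} of degree $n\ge1$ of an open set $F\subset Y$ is an $n$-sheeted covering space $E\to f^{-1}(F)$, together with a continuous action of the morphisms of $\bG$ over $F$, such that the stabilizer of each object $x$ acts freely on the fiber $E_x$. We write $\Cov_n(F)$ for the groupoid of these covers and their equivariant isomorphisms.
\end{defn}

Free covers of the members of a family of open sets, with isomorphisms on the overlaps that satisfy the cocycle condition, glue to a free cover of the union. The disjoint union of $q$ copies of a cover defines a functor
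$$
D_q:\Cov_n(F)\to\Cov_{nq}(F).
$$
By numbering each fiber, we may insist that the underlying \emph{set} of $E$ is $f^{-1}(F)\times\{1,\dots,n\}$, the topology being part of the data. Then the groupoids $\Cov_n(F)$ are small, restriction to smaller open sets is strictly functorial, and $D_q$ commutes strictly with restriction.

\begin{lemma}\label{le:atlas}
Let $(F_i)_{i\in A}$ be a locally finite open cover of $Y$. Suppose given, for each $i$, either a free cover of $F_i$ of degree $n_i$ or a chart embedded in $\bG$ with footprint $F_i$. Then the orbifold $Y$ has a strict atlas with footprints $F_i$, in which $\bK_i$ has group $S_{n_i}$ in the first case and is the given chart in the second.
\end{lemma}

\begin{proof}
In each case there is a principal $\Ga_i$-bundle $P_i\to f^{-1}(F_i)$ with a free action of $\bG$ that commutes with $\Ga_i$. For a free cover $E$, take $\Ga_i=S_{n_i}$ and let the fiber of $P_i$ at $x$ be the set of bijections $\{1,\dots,n_i\}\to E_x$. For an embedded chart with domain $W_i$, take $P_i=s^{-1}(W_i)$ with projection $t$; then $P_i/\bG=W_i$.

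Let $P=\bigsqcup_iP_i$, with projection $p:P\to\Obj_\bG$. The action of $\bG$ on $P$ is free, and it is proper because $\bG$ is. Hence $P/\bG$ is a manifold and $P\to P/\bG$ is a local diffeomorphism. Define $\bG'$ by
$$
\Obj_{\bG'}=P/\bG,\qquad \Mor_{\bG'}=(P\times_{\Obj_\bG}P)/\bG,
$$
where $[a,b]$ goes from $[a]$ to $[b]$, and the composite of $[a,b]$ and $[b,c]$ is $[a,c]$. Let $\bG''$ be the groupoid with objects $P$ whose morphisms are the triples $(a,g,b)$ with $g:p(a)\to p(b)$. The functors
$$
\bG''\to\bG,\ \ (a,g,b)\mapsto g,\qquad\quad \bG''\to\bG',\ \ (a,g,b)\mapsto[ga,b]
$$
are \'etale, full and faithful, the second because the action is free. They induce homeomorphisms of orbit spaces because the $F_i$ cover $Y$. So $\bG'$ is an orbifold structure that is Morita equivalent to $\bG$. Since $P_i\times_{\Obj_\bG}P_i\cong P_i\times\Ga_i$, the charts $(P_i/\bG,\Ga_i)$ are disjointly embedded in $\bG'$. Now apply Proposition~\ref{prop:McD}~(ii).
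\end{proof}

Given a finite group $\Ga$, let $G_r:=\Ga^r\rtimes S_r$ be the automorphism group of the free $\Ga$-set with $r$ orbits. Let
$$
\de_q:G_r\stackrel{\Delta}\longrightarrow(G_r)^q\stackrel{\mu}\longrightarrow G_{rq}
$$
be the diagonal followed by the block sum.

\begin{lemma}\label{le:ball}
Let $O$ be a ball neighbourhood with group $\Ga$, and let $n=r|\Ga|$. Then $\Cov_n(O)$ is nonempty and connected, and is equivalent to the group $G_r$. Under these equivalences $D_q$ corresponds to $\de_q$.
\end{lemma}

\begin{proof}
The action groupoid $B\times\Ga$ is a refinement of the part of $\bG$ over $O$, so we may work with $\Ga$-equivariant covering spaces $E$ of the ball $B$. Such a space is canonically isomorphic to $B\times E_0$ with the diagonal action, and its isomorphisms are those of the $\Ga$-set $E_0$. It is a free cover exactly when $\Ga$ acts freely on $E_0$, that is, when $E_0\cong\Ga\times\{1,\dots,r\}$.
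\end{proof}

The following special case is not needed for the proofs, but shows where we are heading.

\begin{example}\label{ex:gerbe}\rm
Let $Y$ be a closed manifold with an orbifold structure in which every stabilizer is $\Z_2$, acting trivially. Such structures are classified by classes $\al\in H^2(Y;\Z_2)$. Take $\Ga=\Z_2$, embedded diagonally as a central subgroup of $G_r$. Then an open set $F$ has a free cover of degree $2r$ exactly when $\al|_F$ lifts through the fibration
$$
BG_r\longrightarrow B(G_r/\Z_2)\longrightarrow K(\Z_2,2).
$$
By \cite{Sc}, $Y$ is the union of two such sets exactly when $\al$ lifts to the fiberwise join, whose fiber is $BG_r*BG_r$. It follows from Lemma~\ref{le:null} below that the direct limit $G_\infty$ of the groups $G_{r!}$ along the maps $\de_q$ is acyclic. Hence $BG_\infty*BG_\infty$ is contractible, and in the limit there is no obstruction. (For earlier constructions of acyclic groups with a prescribed center see Berrick~\cite{Be}.) For a general orbifold the group $\Ga$ varies from point to point, and we will have to work without a fibration.
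\er
\end{example}

For a nonempty space $X$, let $\TC(X)$ be the kernel of the augmentation of its integral chain complex. We call a chain map {\bf $k$-null} if it is chain homotopic to one that vanishes in degrees $\le k$. A map of spaces is $k$-null if the induced map on $\TC$ is, and a homomorphism of groups is $k$-null if the induced map of classifying spaces is. This property is preserved by composition on either side with any map. In particular it can be tested in any of the usual chain models. A $k$-null map induces zero on $H^j(\,\cdot\,;\Pi)$ for $1\le j\le k$ and every abelian group $\Pi$.

For an integer $m\ge1$ we put
\begin{equation}\label{eq:N}
e(d,m):=(2d)!\,m^{2d},\qquad N(d,m):=m\cdot e(d,m)^{d^3}.
\end{equation}

\begin{lemma}\label{le:null}
Suppose that $|\Ga|$ divides $m$, and let $e=e(d,m)$. Then $\de_{e^k}:G_r\to G_{re^k}$ is $k$-null for all $r\ge1$ and $0\le k\le d-1$. Hence $\de_{e^d}$ is $(d-1)$-null.
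\end{lemma}

One expects this from the Barratt--Priddy--Quillen theorem \cite{BP}, since stably $\de_q$ becomes multiplication by $q$ on an infinite loop space with finite homotopy groups. We give a direct proof, by a K\"unneth induction of the kind used by Mather~\cite{Ma} and Baumslag--Dyer--Heller~\cite{BDH}.

\begin{proof}
We first note that
\begin{equation}\label{eq:exp}
e\cdot H_k(G_r;\Z)=0\qquad\mbox{for all } r\ge1,\ \ 1\le k\le d-1.
\end{equation}
If $r\le 2d$ this holds because $|G_r|$ divides $e$. The case $r>2d$ follows, since by Hatcher--Wahl \cite[Proposition~1.6]{HW} the standard inclusion $G_r\to G_{r+1}$ induces an isomorphism on $H_k(\,\cdot\,;\Z)$ when $r\ge2k+2$.

Let $C(G)$ denote the normalized bar complex of a group $G$. Thus $C_0(G)=\Z$, the differential vanishes on $C_1(G)$, and $\TC(G)$ is the part of positive degree. The case $k=0$ of the lemma is therefore trivial.

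Let $1\le k\le d-1$, and suppose that $\phi:=\de_{e^{k-1}}:G_r\to G_{r'}$ is $(k-1)$-null, where $r'=re^{k-1}$. Then $C(\phi)$ is homotopic to a chain map $u$ that is the identity in degree $0$ and vanishes in degrees $1,\dots,k-1$. Up to conjugation we have $\de_{e^k}=\mu\circ\phi^{\times e}\circ\Delta$. Let $AW$ and $EZ$ be the Alexander--Whitney and shuffle maps for $e$-fold products. Since they are natural and homotopy inverse to each other, $C(\de_{e^k})$ is homotopic to
$$
w:=C(\mu)\circ EZ\circ u^{\otimes e}\circ AW\circ C(\Delta).
$$
Let $c$ be a chain of degree $j$, where $1\le j\le k$. Then $AW\circ C(\Delta)(c)$ is the sum of the $e$ terms $1\otimes\dots\otimes c\otimes\dots\otimes1$ and of terms that have a factor of degree strictly between $0$ and $j$. The latter are killed by $u^{\otimes e}$. Therefore
$$
w(c)=\sum_{a=1}^eC(\io_a)\,u(c),
$$
where $\io_1,\dots,\io_e:G_{r'}\to G_{r'e}$ are the inclusions of the blocks. If $j<k$, this is zero. If $j=k$, then $u(c)$ is a cycle, because $\p u(c)=u(\p c)=0$. The $\io_a$ are conjugate to one another, and so \eqref{eq:exp} gives
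$$
[w(c)]=e\cdot(\io_1)_*[u(c)]=0.
$$
As $C_k(G_r)$ is free, there is a homomorphism $h:C_k(G_r)\to C_{k+1}(G_{r'e})$ with $\p h=w$ on $C_k(G_r)$. Extend $h$ by zero to the other degrees. Then $w-\p h-h\p$ vanishes in degrees $1,\dots,k$, which completes the induction.
\end{proof}

The maps $\de_q$ are injective, and so are far from being null homotopic on classifying spaces. This defect disappears when we take a join.

\begin{lemma}\label{le:join}
Let $d\ge1$. Let $X_0\to\dots\to X_d$ be $(d-1)$-null simplicial maps between nonempty connected simplicial complexes, and let $X'_0\to\dots\to X'_d$ be any simplicial maps between nonempty simplicial complexes. Then for $0\le k\le d$ every map $S^k\to X_0*X_0'$ becomes null homotopic in $X_d*X_d'$.
\end{lemma}

\begin{proof}
The space $Z_j:=X_j*X_j'$ is the join of a connected complex with a nonempty one, and so is simply connected \cite[\S2]{Mi}. The complex $\TC(Z_j)$ is naturally homotopy equivalent to $\TC(X_j)\otimes\TC(X'_j)$ shifted up by one degree. Hence each map $Z_j\to Z_{j+1}$ is $d$-null.

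Let $Z_d\langle j\rangle$ be the $j$-connected cover of $Z_d$. We claim that for $1\le j\le d$ the map $Z_{d-j+1}\to Z_d$ lifts, up to homotopy, to $Z_d\langle j\rangle$. This is clear for $j=1$. Given such a lift with $j<d$, the only obstruction to lifting it further to $Z_d\langle j+1\rangle$ is a class in $H^{j+1}\bigl(Z_{d-j+1};\pi_{j+1}(Z_d)\bigr)$. This class pulls back to zero on $Z_{d-j}$, which proves the claim. Taking $j=d$, we find that $Z_0\to Z_d$ factors up to homotopy through a $d$-connected space.
\end{proof}

Finally, we need a model for the classifying space of a groupoid from which gluing data can be read off. The following is a variant of Milnor's construction \cite{Mi}.

\begin{lemma}\label{le:model}
There is a functor $\bC\mapsto X(\bC)$ from small groupoids to simplicial complexes, with a natural homotopy equivalence $X(\bC)\to B\bC$ and the following further data, also natural in $\bC$.
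\begin{itemize}
\item Each vertex $a$ of $X(\bC)$ determines an object $\la(a)$ of $\bC$.
\item Any two vertices $a,b$ that lie in a common simplex determine a morphism $\la_{ba}:\la(a)\to\la(b)$. If $a,b,c$ lie in a common simplex, then $\la_{cb}\la_{ba}=\la_{ca}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the pairs $(S,u)$, where $S\subset\N$ is finite and nonempty, and $u$ consists of objects $(u_n)_{n\in S}$ of $\bC$ and morphisms $u_{n'n}:u_n\to u_{n'}$ with $u_{n''n'}u_{n'n}=u_{n''n}$. These form a poset under restriction to subsets, and we let $X(\bC)$ be its order complex. There is a functor $\la$ from this poset to $\bC$ that takes $(S,u)$ to $u_{\min S}$, and takes the relation $(S,u)\le(S',u')$ to $u'_{\min S',\,\min S}$. Its values on morphisms, together with their inverses, are the $\la_{ba}$.

Fix an object $x$ of $\bC$, and let $\Omega\ne\emptyset$ be the set of morphisms with target $x$. The comma category $\la/x$ is the poset of functions from nonempty finite subsets of $\N$ to $\Omega$. This is the face poset of the infinite join $\Omega*\Omega*\cdots$, which is contractible. Hence $\la$ induces a homotopy equivalence by Quillen's Theorem~A \cite{Q}.
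\end{proof}

\section{Existence of atlases}\label{s:exist}

We can now state the main theorem. By Example~\ref{ex:two}, neither the number of overlaps in (i) nor the number of charts in (ii) can be lowered, and the hypothesis on stabilizers in (ii) is necessary.

\begin{theorem}\label{thm:main}
Let $Y$ be a paracompact orbifold of dimension $d$.
\begin{itemize}
\item[\rm(i)] $Y$ has a strict atlas in which no three basic charts overlap. If $Y$ is connected, the footprints can be chosen to be precompact sets $F_0,F_1,\dots$ with $F_i\cap F_j=\emptyset$ for $|i-j|\ge2$.
\end{itemize}
Suppose further that the order of every stabilizer divides $m$, and let $N=N(d,m)$ be as in \eqref{eq:N}.
\begin{itemize}
\item[\rm(ii)] $Y$ has a strict atlas with at most two basic charts, each with group $S_N$. If $Y$ is connected, there is also such an atlas whose basic charts have connected domains and whose groups are subgroups of $S_N$.
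\item[\rm(iii)] Let $(\bK_a)_{a\in A}$ be the basic charts of any strict atlas of $Y$. Then $Y$ has a strict atlas whose basic charts are one chart with group $S_N$ and the restrictions of the $\bK_a$ to pairwise disjoint open subsets of their footprints.
\end{itemize}
\end{theorem}

Here charts with empty footprint are understood to be discarded. The three parts correspond to three choices of the tree in the next result.

\begin{prop}\label{prop:tree}
Let $T$ be a tree, and let $(U_\eps)$ be an open cover of $Y$ indexed by the edges of $T$, such that $U_\eps\cap U_{\eps'}=\emptyset$ unless $\eps$ and $\eps'$ have a common vertex. For each vertex $i$ of $T$ put $U_i:=\bigcup_{\eps\ni i}U_\eps$, and suppose that $m_i\ge1$ is divisible by $|\Ga^y|$ for all $y\in U_i$. Then there is a locally finite open cover $(F_i)$ of $Y$, indexed by the vertices of $T$, such that
\begin{itemize}
\item $F_i\subset U_i$, and $F_i$ has a free cover of degree $N(d,m_i)$;
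\item $F_i\cap F_j=\emptyset$ unless $i$ and $j$ are equal or adjacent.
\end{itemize}
\end{prop}

\begin{proof}
We refer to the vertices of $T$ as colors.
\MS

\NI{\bf Step 1: Nested ball neighbourhoods.}
Since $Y$ is paracompact, there are covers $\Oo_0,\dots,\Oo_{d+1}$ of $Y$ by precompact ball neighbourhoods such that $\Oo_0$ refines $(U_\eps)$ and each $\Oo_{k+1}$ is a star refinement of $\Oo_k$. The last condition means that for each $O\in\Oo_{k+1}$ the union of the members of $\Oo_{k+1}$ that meet $O$ lies in a member of $\Oo_k$. Since $Y$ has covering dimension $d$, the cover $\Oo_{d+1}$ has a locally finite refinement $(V_v)$ by nonempty open sets whose nerve $L$ has dimension at most $d$. The complex $L$ is locally finite because the $V_v$ are precompact. A partition of unity gives a map $\phi:Y\to L$ such that the inverse image of the open star of each vertex $v$ lies in $V_v$.

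For each $k$-simplex $\si$ of $L$ choose a vertex $v(\si)$ of $\si$, and then a set $O_\si\in\Oo_k$ that contains every member of $\Oo_{k+1}$ meeting $V_{v(\si)}$. Then $O_\si$ contains $V_{v(\si)}$, as well as every member of $\Oo_\ell$, $\ell>k$, that meets $V_{v(\si)}$. If $\si$ is a proper face of $\tau$, then $O_\tau$ contains $V_{v(\tau)}$, which meets $V_{v(\si)}$. Therefore
\begin{equation}\label{eq:nest}
O_\tau\subset O_\si\ \mbox{ if }\si\subset\tau,\qquad\quad\phi^{-1}({\rm st}\,\si)\subset O_\si,
\end{equation}
where ${\rm st}\,\si$ is the open star of $\si$ in $L$.
\MS

\NI{\bf Step 2: The joins.}
For each vertex $v$ of $L$ choose an edge $\eps(v)$ of $T$ with $O_v\subset U_{\eps(v)}$. Let $I_\si$ be the set of endpoints of the edges $\eps(v)$, $v\in\si$. Thus $I_\si\subset I_\tau$ when $\si\subset\tau$. By \eqref{eq:nest} we have $O_\si\subset U_{\eps(v)}$ for all $v\in\si$. This has two consequences. First, the order of the group of the ball neighbourhood $O_\si$ divides $m_i$ for each $i\in I_\si$. Second, the edges $\eps(v)$, $v\in\si$, meet pairwise. Since $T$ has no triangles, they have a common vertex $c(\si)$, and no two of the other elements of $I_\si$ are adjacent.

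Put $q_i:=e(d,m_i)^d$ and $n_i(k):=m_i\,q_i^{\,dk}$, so that $n_i(d)=N(d,m_i)$. For $0\le k\le d$ and $i\in I_\si$ let
$$
X^k_{\si,i}:=X\bigl(\Cov_{n_i(k)}(O_\si)\bigr).
$$
This complex is nonempty and connected by Lemmas~\ref{le:ball} and~\ref{le:model}. Give its vertices the color $i$. In the join of the complexes $X^k_{\si,i}$, $i\in I_\si$, let $J^k_\si$ be the subcomplex of simplices whose set of colors is a vertex or an edge of $T$. By the previous paragraph
\begin{equation}\label{eq:J}
J^k_\si=X^k_{\si,c(\si)}\ *\bigsqcup_{i\in I_\si\less\{c(\si)\}}X^k_{\si,i},
\end{equation}
and the second factor is nonempty.

Restriction of covers gives simplicial maps $r_{\tau\si}:J^k_\si\to J^k_\tau$ for $\si\subset\tau$, which are strictly functorial. Applying the functor $D_{q_i}$ a total of $d$ times in each color $i$ gives simplicial maps $D:J^k_\si\to J^{k+1}_\si$, which commute with the $r_{\tau\si}$. All these maps preserve colors. By Lemmas~\ref{le:ball}, \ref{le:null} and~\ref{le:model}, each application of $D_{q_i}$ is $(d-1)$-null. Hence Lemma~\ref{le:join} and \eqref{eq:J} imply:
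\begin{itemize}
\item[$(*)$] for $0\le k<d$, the composite of any map $S^k\to J^k_\si$ with $D:J^k_\si\to J^{k+1}_\si$ is null homotopic.
\end{itemize}
\MS

\NI{\bf Step 3: Induction over skeleta.}
We claim that for $0\le k\le d$ there is a subdivision of the $k$-skeleton of $L$, and for each simplex $\si$ of dimension $\le k$ a simplicial map $g_\si$ from the subdivided simplex $\si$ to $J^k_\si$, such that
\begin{equation}\label{eq:compat}
g_\tau|_\si=r_{\tau\si}\circ g_\si\qquad\mbox{whenever }\si\subset\tau.
\end{equation}
For $k=0$, let $g_v(v)$ be any vertex of $J^0_v$. Suppose that the claim holds for some $k<d$, and let $\tau$ be a $(k+1)$-simplex. By \eqref{eq:compat}, the maps $r_{\tau\si}\circ g_\si$ on the proper faces of $\tau$ fit together to give a simplicial map $g$ from the subdivided sphere $\p\tau$ to $J^k_\tau$. By $(*)$, the map $D\circ g$ extends continuously over $\tau$. The image of the extension lies in a finite subcomplex of $J^{k+1}_\tau$. So the relative simplicial approximation theorem \cite{Z} provides a subdivision of $\tau$ that agrees with the given one on $\p\tau$, and a simplicial extension $g_\tau:\tau\to J^{k+1}_\tau$ of $D\circ g$. Do this for each $\tau$, and replace $g_\si$ by $D\circ g_\si$ when $\dim\si\le k$. This proves the claim for $k+1$.
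\MS

\NI{\bf Step 4: Gluing.}
Let $L'$ be the subdivision of $L$ obtained for $k=d$. For a simplex $\ka$ of $L'$ let $\si(\ka)$ be the smallest simplex of $L$ containing it. If $w$ is a vertex of $L'$, then $g_{\si(w)}(w)$ has a color $i(w)\in I_{\si(w)}$ and determines a free cover
$$
E_w:=\la\bigl(g_{\si(w)}(w)\bigr)
$$
of $O_{\si(w)}$, of degree $N(d,m_{i(w)})$. Let $V'_w$ be the inverse image under $\phi$ of the open star of $w$ in $L'$, and define
$$
F_i:=\bigcup_{i(w)=i}V'_w.
$$
These open sets cover $Y$. If $i(w)=i$, then $i\in\eps(v)$ for some vertex $v$ of $\si(w)$, and $V'_w\subset V_v\subset U_{\eps(v)}$. Thus $F_i\subset\bigcup_{\eps(v)\ni i}V_v\subset U_i$. This also shows that the family $(F_i)$ is locally finite, since $(V_v)$ is.

Suppose that $V'_{w_0}\cap\dots\cap V'_{w_p}\ne\emptyset$. Then $w_0,\dots,w_p$ span a simplex $\ka$ of $L'$, and by \eqref{eq:nest}
$$
V'_{w_0}\cap\dots\cap V'_{w_p}\ \subset\ \phi^{-1}\bigl({\rm st}\,\si(\ka)\bigr)\ \subset\ O_{\si(\ka)}.
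$$
Moreover $g_{\si(\ka)}(\ka)$ is a simplex of $J^d_{\si(\ka)}$, and by \eqref{eq:compat} its colors are $i(w_0),\dots,i(w_p)$. These therefore form a vertex or an edge of $T$. It follows that $F_i\cap F_j=\emptyset$ unless $i$ and $j$ are equal or adjacent.

If all the $w_\ell$ have the same color $i$, then $g_{\si(\ka)}(\ka)$ is a simplex of $X^d_{\si(\ka),i}$. Lemma~\ref{le:model} then gives isomorphisms between the restrictions of the $E_{w_\ell}$ to $O_{\si(\ka)}$ that satisfy the cocycle condition. By \eqref{eq:compat} and the naturality of $\la$, each of them is the restriction of the isomorphism given by the corresponding edge of $\ka$. Thus the edges of color $i$ define isomorphisms over the sets $V'_w\cap V'_{w'}$, and the triangles of color $i$ show that these form a cocycle. Hence the covers $E_w|_{V'_w}$ with $i(w)=i$ glue to a free cover of $F_i$.
\end{proof}

The next lemma is needed only for the statement about connected domains.

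\begin{lemma}\label{le:conn}
Suppose that $Y$ is connected and that the order of every stabilizer divides $n$. If a closed set $C_0\subset Y$ has an open neighbourhood $F$ with a free cover of degree $n$, then it has a connected open neighbourhood with such a cover.
\end{lemma}

\begin{proof}
All covers in this proof are free of degree $n$. Suppose given covers near two closed sets $C,C'$ that are isomorphic near $C\cap C'$. By normality, we may shrink the two neighbourhoods until the isomorphism is defined on their whole intersection, and so obtain a cover near $C\cup C'$. By Lemma~\ref{le:ball}, such an isomorphism always exists when $C\cap C'$ is discrete.

Triangulate $Y$ so finely that $C_0$ lies in a subcomplex $R\subset F$ and every simplex lies in a ball neighbourhood. The vertices outside $R$ form a closed discrete set, so there is a cover of an open set $F'$ that contains $R$ and all the vertices. In the interior of each edge not in $R$ choose a closed segment whose interior contains the part of that edge outside $F'$. Let $C'$ be the union of these segments. They are disjoint and locally finite, and each lies in a ball neighbourhood, so there is a cover near $C'$. Let $R^+$ be the union of $R$ with the $1$-skeleton, and let $C\subset F'$ be the closure of $R^+\less C'$. Since $C\cap C'$ is discrete, there is a cover of a neighbourhood of $R^+=C\cup C'$. But $R^+$ is connected, and so lies in a single component of this neighbourhood.
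\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i) we may treat the components of $Y$ separately, and so assume that $Y$ is connected. Then there is a proper continuous function $h:Y\to[0,\infty)$. Let $T$ be the ray with vertices $0,1,2,\dots$, and put
$$
U_{\{j,j+1\}}:=h^{-1}\bigl((j-1,j+1)\bigr).
$$
Disjoint edges give disjoint sets. Each $U_i$ is precompact and the order of the stabilizer is locally bounded, so suitable integers $m_i$ exist. Now apply Proposition~\ref{prop:tree} and Lemma~\ref{le:atlas}.

For (ii), let $T$ be a single edge $\eps=\{1,2\}$, with $U_\eps=Y$ and $m_1=m_2=m$. Proposition~\ref{prop:tree} gives $Y=F_1\cup F_2$, where each $F_i$ has a free cover of degree $N$, and Lemma~\ref{le:atlas} gives the atlas $\Kk$. If $Y$ is connected, we first choose closed sets $C_i\subset F_i$ that cover $Y$ and use Lemma~\ref{le:conn} to make each $F_i$ connected. Then $S_N$ permutes the components of $W_i$ transitively. Any one component, with the subgroup that preserves it, is a chart embedded in $\bG_\Kk$ with footprint $F_i$. Apply Proposition~\ref{prop:McD}~(ii) to these two charts.

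For (iii), take $\bG$ to be the groupoid of the given atlas, so that the $\bK_a$ are embedded. Let $T$ be the star with leaves $a\in A$ and center $0\notin A$, let $U_{\{0,a\}}$ be the footprint of $\bK_a$, and let all the $m_i$ equal $m$. Since no two leaves are adjacent, the sets $F_a$, $a\in A$, provided by Proposition~\ref{prop:tree} are pairwise disjoint. Apply Lemma~\ref{le:atlas} to the free cover of $F_0$ and the restrictions of the charts $\bK_a$ to the $F_a$.
\end{proof}

We have made no attempt to minimize $N(d,m)$, and do not know its optimal rate of growth. However, the next example shows that the groups have to grow with the dimension, even when $m=2$ and any fixed number of charts is allowed.

\begin{example}\label{ex:growth}\rm {\bf (The size of the groups.)}
Fix integers $k$ and $n$. We will find an orbifold $(Y,\al)$ as in Example~\ref{ex:gerbe} that has no atlas with $k$ basic charts whose groups have order at most $n$.

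A finite group $G$ with a central subgroup $\Z_2$ has an extension class in $H^2(G/\Z_2;\Z_2)$, and hence gives a ring homomorphism
$$
H^*\bigl(K(\Z_2,2);\Z_2\bigr)\to H^*(G/\Z_2;\Z_2).
$$
The source is a polynomial ring on infinitely many generators \cite{Se1}, while the target is finitely generated \cite{E}. So the kernel is nonzero. By taking a product, we find a homogeneous element $\theta\ne0$ that lies in the kernel for each of the finitely many pairs $(G,\Z_2)$ with $|G|\le n$. Choose a closed manifold $Y$ and a map $\al:Y\to K(\Z_2,2)$ that is injective on mod $2$ cohomology in degrees up to $k\deg\theta$. For instance, take the boundary of a regular neighbourhood of a large finite skeleton of $K(\Z_2,2)$ in a Euclidean space of high dimension.

Consider a basic chart $(W,\Ga,\psi)$ of this orbifold with $|\Ga|\le n$. Let $W'$ be a component of $W$, and $G\subset\Ga$ the subgroup that preserves it. The kernel of the action of $G$ on $W'$ is a normal, hence central, subgroup $\Z_2$. Further, $W'\to\psi(W')$ is a principal $G/\Z_2$-bundle, and $\al|_{\psi(W')}$ is the pullback of the extension class by its classifying map. Therefore $\al^*\theta$ vanishes on the footprint $\psi(W)$. If $k$ such footprints covered $Y$, we would have $\al^*(\theta^k)=0$, contrary to the choice of $\al$.
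\er
\end{example}

We turn to uniqueness. Call $\Kk$ a {\bf subatlas} of $\Kk''$ if it is isomorphic to the atlas formed by the charts $\bK''_I$, $I\subset A$, for some subset $A$ of the index set of $\Kk''$. This implies that $\Kk$ is a subatlas in the sense of \cite[Definition~3.1]{M}.\footnote{That definition asks for an injective \'etale functor over $Y$ between the categories of the two atlases. In the noneffective case the functor must be understood to induce isomorphisms on stabilizers, as it does in the proof of \cite[Proposition~3.3]{M}. Otherwise a manifold would be commensurate with its quotient by the trivial action of $\Z_2$.}
In \cite{M}, two atlases are called {\bf directly commensurate} if they are subatlases of a third, and {\bf commensurate} if they are joined by a chain of such relations. It is shown there that commensurate atlases define the same orbifold.

\begin{prop}\label{prop:comm}
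Any two strict atlases $\Kk,\Kk'$ of an orbifold $Y$ are subatlases of a strict atlas $\Kk''$ of $Y$ whose basic charts are exactly those of $\Kk$ and $\Kk'$. In particular, commensurate atlases are directly commensurate.
\end{prop}

\begin{proof}
Let $R:\bH\to\bG_\Kk$ and $R':\bH\to\bG_{\Kk'}$ be a common refinement. There is an orbifold structure $\bG$ on $Y$ with objects $\Obj_{\bG_\Kk}\sqcup\Obj_{\bG_{\Kk'}}$ that contains $\bG_\Kk$ and $\bG_{\Kk'}$ as full subgroupoids, namely the linking groupoid of this equivalence. Its morphisms from $x\in\Obj_{\bG_\Kk}$ to $x'\in\Obj_{\bG_{\Kk'}}$ are the triples
$$
(g,z,g'),\qquad z\in\Obj_\bH,\quad g:x\to R(z),\quad g':R'(z)\to x',
$$
modulo the action of the morphisms of $\bH$, and those in the other direction are their formal inverses. Composition is well defined because these triples form a bibundle that is principal for both groupoids; see \cite[\S3]{Le}.

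The basic charts of $\Kk$ and $\Kk'$, indexed by $A$ and $A'$, are disjointly embedded in $\bG$. Let $\Kk''$ be the atlas with index set $A\sqcup A'$ given by Proposition~\ref{prop:McD}~(ii). If $I=\{i_0<\dots<i_k\}\subset A$ with $k\ge1$, then $W''_I$ consists of strings of morphisms in $\bG_\Kk$, and so there is a smooth map
$$
W_I\to W''_I,\qquad v\mapsto\bigl(\rho_{i_0i_1}(v),\dots,\rho_{i_{k-1}i_k}(v)\bigr).
$$
For $k=0$ we use the identity. By the description of composition in Proposition~\ref{prop:McD}~(i), these maps are $\Ga_I$-equivariant and commute with the coordinate changes. In particular, each is a map of principal $\Ga_{I\less\{i_0\}}$-bundles over $\psi_{i_0}^{-1}(F_I)$, and hence a diffeomorphism. Thus $\Kk$ is a subatlas of $\Kk''$. The same argument applies to $\Kk'$.
\end{proof}

\section{Applications}\label{s:app}

A nonsingular resolution of a compact oriented orbifold $Y$ is a weighted branched manifold $Z$ with a map to $Y$ that pushes the weights forward to the function $1/|\Ga^y|$, and so preserves the fundamental class \cite{M1,M}. We use Theorem~\ref{thm:main} to simplify the branching of $Z$, and then that of the Euler class.

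We first recall the construction in \cite[Proposition~4.5]{M}. Given a finite strict atlas $\Kk$, choose open sets $Q_I$, precompact in $F_I$, that cover $Y$ and whose closures meet only when their indices are nested. Put $V_I=\psi_I^{-1}(Q_I)$. The maps $\rho_{IJ}$ over the sets $Q_I\cap Q_J$ generate a groupoid $\bV_\Kk\subset\bG_\Kk$ with objects $\bigsqcup_IV_I$ and trivial stabilizers. The space $Z$ is the maximal Hausdorff quotient of its orbit space. It is also the orbit space of the closure of $\bV_\Kk$ in the full subgroupoid of $\bG_\Kk$ with the same objects. A point of $Z$ with $n>0$ preimages in $V_J$ has weight $n/|\Ga_J|$.

The branching takes place over the frontiers of the sets $Q_I$. For a general atlas several of these frontiers pass through the same point, so that the branch locus is itself singular. With two basic charts this can be avoided.

\begin{prop}\label{prop:res}
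Let $Y$ be a compact oriented orbifold of dimension $d$. Then there are finite groups $\Ga_1,\Ga_2$, compact oriented $d$-manifolds with boundary $M_1,M_2$, and a closed $(d-1)$-manifold $\Sigma$ with a principal $\Ga_2$-bundle $\Sigma\to\p M_1$ and a principal $\Ga_1$-bundle $\Sigma\to\p M_2$, such that the double mapping cylinder
$$
Z=M_1\cup\bigl([0,1]\times\Sigma\bigr)\cup M_2
$$
is a resolution of $Y$. The weight is $1/|\Ga_i|$ on $M_i$ and $1/|\Ga_1\times\Ga_2|$ on $(0,1)\times\Sigma$. In particular, $Z$ branches only along the closed smooth hypersurface $\p M_1\sqcup\p M_2$.
\end{prop}

\begin{proof}
Take an atlas with two basic charts, repeating a chart if one suffices. Choose a smooth function $h:Y\to[0,1]$ that equals $0$ outside $F_2$ and $1$ outside $F_1$, and put $h_I=h\circ\psi_I$. The function $h_{12}$ is proper over $(0,1)$. Hence by Sard's theorem there are numbers $0<a_0<a<b<b_0<1$ such that $[a_0,b_0]$ consists of regular values of $h_{12}$. These are also regular values of $h_1$ and $h_2$. Define
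$$
Q_1=\{h<a\},\qquad Q_{12}=\{a_0<h<b_0\},\qquad Q_2=\{h>b\},
$$
and let $M_1=\{h_1\le a\}$, $M_2=\{h_2\ge b\}$ and $\Sigma=h_{12}^{-1}(a)$. A gradient flow identifies $h_{12}^{-1}([a,b])$ with $[0,1]\times\Sigma$.

The morphisms of $\bV_\Kk$ identify the $\Ga_2$-orbits in $\{a_0<h_{12}<a\}$ with their images in $V_1$, and the $\Ga_1$-orbits in $\{b<h_{12}<b_0\}$ with their images in $V_2$. Taking the closure adds only the action of $\Ga_2$ on $h_{12}^{-1}(a)$ and that of $\Ga_1$ on $h_{12}^{-1}(b)$. Therefore the parts of $Z$ over $\{h\le a\}$ and $\{h\ge b\}$ are $M_1$ and $M_2$. The cylinder $h_{12}^{-1}([a,b])$ is attached to them by $\rho_1$ and $\rho_2$, and its interior injects into $Z$. The formula $n/|\Ga_J|$ now gives the stated weights.
\end{proof}

\begin{rmk}\rm
The choice of $h$ and $a$ does not use the orientation. Thus every compact orbifold is cut by a closed two-sided hypersurface $\{h=a\}$ into two pieces, each of which is the quotient of a compact manifold with boundary by a finite group.
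\er
\end{rmk}

\NI{\bf The Euler class.}
Let $E\to Y$ be an oriented orbibundle of rank $r$, and $E_I\to W_I$ its pullbacks to the three charts above. By \cite[Lemma~4.8]{M} and the discussion preceding it, the Euler class of $E$ is represented by the weighted zero set of any family of sections $\nu_I$ of $E_I|_{V_I}$ that are transverse to zero and compatible with the morphisms of $\bV_\Kk$. These sections need not be $\Ga_I$-equivariant.

For $i=1,2$ choose a section $\nu_i$ of $E_i$ such that both $\nu_i$ and its restriction to $\p M_i$ are transverse to zero. Let $\nu_{12}$ be a section over $V_{12}$, transverse to zero, that equals $\rho_1^*\nu_1$ near $\{h_{12}\le a\}$ and $\rho_2^*\nu_2$ near $\{h_{12}\ge b\}$. The zero set in $Z$ is then the union of the three compact oriented $(d-r)$-manifolds with boundary
$$
\nu_1^{-1}(0)\cap M_1,\qquad\nu_{12}^{-1}(0)\cap\bigl([0,1]\times\Sigma\bigr),\qquad\nu_2^{-1}(0)\cap M_2,
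$$
weighted as in Proposition~\ref{prop:res}. The two ends of the middle one are attached to the boundaries of the other two by covering maps. So, whatever the dimension and the singularities of $Y$, the Euler class is represented by a weighted branched manifold that branches only along a smooth hypersurface.

\end{document}
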